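# Demand Diversity, Zipf's Law and the Distribution of Firm Growth Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract**

A market is studied in which firms open plants in response to excess demand and gradually modify their products. Its steady state is analyzed rigorously. Firm sizes obey Zipf's law up to a cutoff that is exponentially large in the inverse entry rate. Below the cutoff, the mean growth volatility of firms of size $n$ decays as $n^{-\beta}$ with $\beta<1/2$. The rescaled volatility has a size-independent limit law whose tail exponent is $1/\beta$, whereas granular models give $1/(1-\beta)$, a value rejected by the data. For products on a line with short-range demand shocks, the size, volatility and tail exponents are $1$, $1/4$ and $4$. For a class of long-range shocks, growth rates remain non-Gaussian even after division by the firm's own volatility.

## I. INTRODUCTION

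An industry evolves through many separate decisions to enter, invest and change products, yet its statistics are very regular. Four "stylized facts" concern us here (Axtell, 2001; Stanley et al., 1996; Moran, Secchi, Bouchaud, 2024):

i. Sizes follow Zipf's law: the number of firms of size $n$ falls as $n^{-2}$.

ii. Growth volatility falls as $n^{-\beta}$, with $\beta\approx0.2$.

iii. Volatility divided by its mean at the given size has a nearly size-independent distribution, with a rather thin power tail.

iv. Growth rates divided by the firm's own volatility are fat-tailed, even for large firms.

Fan, Li and Di (2004) simulated a market with increasing returns, adaptive firms and diverse demand, and obtained nearly straight Zipf plots. They did not derive the distribution or its exponent, and they left growth rates as an open problem. Several derivations of fact i are known (Simon, Bonini, 1958; Gabaix, 1999; Luttmer, 2011; Malevergne, Saichev, Sornette, 2013).

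The other facts have proved harder. Independent units of finite variance give $\beta=1/2$ for large firms (Klette, Kortum, 2004; Fu et al., 2005). Slower decay has been obtained from management hierarchies (Buldyrev et al., 1997) and from heavy-tailed replication (Schwarzkopf, Axtell, Farmer, 2010). Sutton (2002) found $\beta=1/4$ by assuming that all partitions of a firm are equally likely, but his growth rates become Gaussian.

The leading explanation is the granular one, which postulates Pareto-distributed units (Wyart, Bouchaud, 2003; Gabaix, 2011). Moran, Secchi and Bouchaud (2024) report that it fails in three ways. Its volatility tail, with exponent $1/(1-\beta)\approx1.25$, is much too heavy. Its second, third and fourth volatility moments all decay at one rate, unlike those in the data. It also misses fact iv. They conclude that the mechanism of firm growth is not yet understood.

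In this paper we derive all four properties in one market and remove these three qualitative failures. To our knowledge, no earlier model has been shown to do so. The model is a reduced, continuous-time version of the mechanism of Fan, Li and Di, and our theorems concern this version. Its key feature is that a new plant starts with the product of its parent. A large firm therefore occupies a small region of product space, and its sales shocks are correlated.

Some ingredients are borrowed. The birth and death of units follows Klette and Kortum (2004), with firm types as in Lentz and Mortensen (2008). Mixing over a nearly critical parameter is a known route to Zipf's law (Chatterjee, Chakrabarti, Manna, 2004; Chakrabarti, 2011), and Theorem 1 adapts it to our market. The square-root spread of a family in trait space is known in genetics (Ohta, Kimura, 1973). Moran and Riccaboni (2024) proposed interdependence in product space as a direction for research. The main new results are Theorems 2 and 3.

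Section II gives the market dynamics and the size distribution. Section III adds demand fluctuations and derives the laws of growth. Section IV discusses the evidence and the remaining problems.

## II. MARKET DYNAMICS AND FIRM SIZE

### A. The Model

1. Demand

Products are points of $\mathbb R^d$. Mean demand is 1 per unit volume.

2. Supply

There is a continuum of firms. Returns to scale increase until a plant reaches its best scale, after which its owner grows by opening further plants. We take every plant to be at this scale and use it as the unit of capital. The size of a firm is its number of plants. The mass of plants per unit volume is $Y(t)$, with $Y(0)=0$.

3. Growth strategies

A firm has a technology $f\in[0,1]$ and a rate of product development $p\in[0,1]$. Each of its plants finances a new plant at rate $fz(t)$, where

$$z(t)=s\,(1-Y(t)),\qquad s>1. \tag{1}$$

Investment thus adapts to excess demand. The new plant starts with its parent's current product. The product of each plant moves as an independent Brownian motion, with variance $p$ per coordinate and unit time.

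4. Birth and death of firms

Firms enter with one plant, uniformly over products, at rate $q(1-Y(t))=\nu z(t)$, where $\nu=q/s>0$. An entrant draws $(f,p)$ from a density $h$ that is continuous and positive on $[0,1]^2$ and otherwise arbitrary. We write $h_1(f)=\int_0^1h(f,p)\,dp$. Plants close independently at rate 1, and a firm exits with its last plant.

### B. Results

**Theorem 1.** *As $t\to\infty$, $z(t)$ converges to the unique root $z\in(0,1)$ of*

$$1-\frac zs=\nu z\int_0^1\frac{h_1(f)}{1-zf}\,df. \tag{2}$$

*The mass of firms of size $n$ converges to*

$$M_n=\frac{\nu z^n}{n}\int_0^1f^{n-1}h_1(f)\,df=\nu h_1(1)\,\frac{z^n}{n^2}\,(1+o(1)), \tag{3}$$

*where the error as $n\to\infty$ depends only on $h$. As $q\to0$, the cutoff $n_*=1/(1-z)$ satisfies $\log n_*\sim(s-1)/(q\,h_1(1))$.*

*Proof.* The left side of (2) decreases from 1. The right side increases from 0 to $\infty$, because $h_1(1)>0$. So there is exactly one root.

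The density $Y_f$ of plants with technology $f$ obeys

$$\dot Y_f=z(t)\,(\nu h_1(f)+fY_f)-Y_f. \tag{4}$$

This keeps $Y=\int Y_f\,df$ in $[0,1]$. Put $Y_f^*=\nu zh_1(f)/(1-zf)$ and $Y^*=\int Y_f^*\,df$, and define

$$\Phi=\int_0^1\int_{Y_f^*}^{Y_f}\Big(\frac{v}{\nu h_1+fv}-z\Big)dv\,df+\frac s2(Y-Y^*)^2 .$$

The inner integrand increases in $v$ and vanishes at $Y_f^*$, so $\Phi\ge0$. Since $s(Y-Y^*)=z-z(t)$, equation (4) and the Cauchy–Schwarz inequality give

$$\dot\Phi=-\int_0^1\frac{\dot Y_f^2}{\nu h_1+fY_f}\,df\le-\frac1{\nu+1}\Big(\int_0^1|\dot Y_f|\,df\Big)^2 .$$

So $\int|\dot Y_f|\,df$ is square integrable in time. By (4) it is also Lipschitz, and hence it tends to 0.

Suppose $z(t)\to z'$ along a sequence $t\to\infty$. Then $(1-z'f)Y_f-\nu z'h_1\to0$ in $L^1$. This is impossible on $\{f\ge1/z'\}$ if $z'>1$. If $z'=1$, it contradicts $Y\le1$, since $h_1/(1-f)$ is not integrable. Hence $z'<1$, and integration shows that $z'$ solves (2). Therefore $z(t)\to z$.

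Now put

$$\lambda=zf,\qquad r=1-\lambda,\qquad F(t)=\frac{1-e^{-rt}}{1-\lambda e^{-rt}}.$$

With constant rates $\lambda$ and 1, a firm of age $a$ has size $n\ge1$ with probability (Kendall, 1948)

$$\lambda^{n-1}F(a)^{n-1}F'(a). \tag{5}$$

Since $z(t)\to z<1$, the probability of surviving to age $a$ is $O(e^{-(1-z)a/2})$, uniformly in the entry date. By dominated convergence, the limiting density of firms of age $a$, type $(f,p)$ and size $n$ is $\nu zh(f,p)$ times (5). The integral of (5) over $a$ is $\lambda^{n-1}/n$, and $n\int f^{n-1}h_1\,df\to h_1(1)$. This gives (3).

As $q\to0$, (2) forces $z\to1$. Its integral is then asymptotic to $h_1(1)\log n_*$, which gives the last claim. ∎

We call the limit $n\to\infty$, $n/n_*\to0$ the *Zipf range*. In this range $M_n\sim\nu h_1(1)n^{-2}$.

## III. GENERALIZED MODEL WITH FLUCTUATING DEMAND

### A. The Model

1. Diversity of demand

The market is now in its steady state. At integer dates $t$, a plant with product $x$ sells $1+\xi_t(x)$. Investment still responds to mean demand. The shocks are centered and independent of the firms, with

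$$\mathbb E\,\xi_t(x)\xi_t(x')=C(x-x'),\qquad \mathbb E\,\xi_t(x)\xi_{t+1}(x')=\rho\,C(x-x').$$

Here $0\le\rho<1$ and $C$ is continuous. We treat two cases.

- *Short range:* $d=1$, $\int C>0$, and $C(x)=O(|x|^{-\eta})$ for some $\eta>1$. Put $\beta=1/4$.
- *Long range:* $C(x)\sim c_0|x|^{-\eta}$ at infinity, with $c_0>0$ and $0<\eta<\min(d,2)$. Put $\beta=\eta/4$.

2. Growth and volatility

Choose a firm at random among those of size $n$. Let $\mathcal F$ denote its type and its products at date $t$. Its sales $S_t$ have conditional mean $n$. Its growth rate and its own volatility are

$$g=\frac{S_{t+1}-S_t}{n},\qquad \sigma=\sqrt{\operatorname{Var}(g\mid\mathcal F)}.$$

Both include the opening, closing and modification of plants during the period.

3. Customer groups

The shape of the growth distribution depends on more than $C$. To study it we use a random-balls field of the kind treated by Biermé, Estrade and Kaj (2010).

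Customer groups $(x,\ell,\varepsilon)$, with $\ell\ge1$, form a Poisson process of intensity $b\,dx\,\ell^{-d-1}d\ell\,\mathbb P(d\varepsilon)$. Here $\varepsilon>0$ and $\mathbb E\varepsilon^2<\infty$. A group demands $\varepsilon\ell^{-\eta/2}$ of each product in the ball $B(x,\ell)$, where $0<\eta<\min(d,2)$. The total is $1+\xi_t$, and $b$ is chosen to make its mean 1. Each group stays for another period with probability $\rho$, and independent Poisson arrivals keep the intensity constant. Then

$$C(x)=b\,\mathbb E\varepsilon^2\int_1^\infty|B(0,\ell)\cap B(x,\ell)|\,\ell^{-\eta-d-1}d\ell . \tag{6}$$

By scaling, this equals $c_0|x|^{-\eta}$ for $|x|\ge2$, so the field is long-range.

### B. Results

Constants below may depend on $h$, the demand field and the order of a moment, but not on $n$, $q$ or $s$. The sign $\asymp$ means that a ratio lies between two positive constants. Define

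$$\tau_n=n_*\log(1+n/n_*).$$

**Theorem 2.** *(a) There are $v_0,\tau_0>0$ such that, whenever $\tau_n\ge\tau_0$,*

$$\mathbb P(\sigma>v\mid n)\asymp\min\{1,\;v^{-1/\beta}/\tau_n\},\qquad 0<v\le v_0, \tag{7}$$

$$\mathbb E[\sigma^a\mid n]\asymp\begin{cases}\tau_n^{-a\beta},&0<a<1/\beta,\\ \tau_n^{-1}\log\tau_n,&a=1/\beta,\\ \tau_n^{-1},&a>1/\beta.\end{cases} \tag{8}$$

*(b) In the Zipf range, $n^\beta\sigma$ converges to a positive random variable $V$ in distribution, and its moments of order $0<a<1/\beta$ converge. For some $c_1\in(0,\infty)$,*

$$\mathbb P(V>v)\sim c_1v^{-1/\beta}\qquad(v\to\infty).$$

*In particular, $\sigma/\mathbb E[\sigma\mid n]$ has the size-independent limit $V/\mathbb EV$.*

Part (a) covers sizes on both sides of the cutoff. Mean volatility falls as $n^{-\beta}$ below $n_*$ and only logarithmically far above it.

**Theorem 3.** *Let demand come from customer groups. In the Zipf range, the conditional law of $g/\sigma$ given $\mathcal F$ converges in distribution to a random probability law $\Lambda$. Almost surely, $\Lambda$ is symmetric and infinitely divisible, with variance 1 and no Gaussian component. Its fourth moment lies in $(3,\infty]$. For some random $c>0$,*

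$$\Lambda\{y:|y|>v\}\ge c\,\mathbb P(\varepsilon>v/c)\qquad\text{for all }v\ge1 .$$

### C. Proofs

Until step 5 we condition on $(n,f,p)$, with $f,p>0$. The letter $K$ denotes constants that do not depend on these. Put

$$\omega=nr,\qquad \tau=\frac{\log(1+\omega)}{r}\le n,\qquad w=\sqrt{p\tau}.$$

We shall see that $\tau$ is the typical age of the firm and $w$ the width of its product range. Let $\pi$ be the empirical distribution of its $n$ products, with Fourier transform $\hat\pi$. Fix $\alpha=1$ in the short-range case, and $\alpha\in(\eta,\min(d,2))$ in the long-range case.

1. Genealogy of the plants

We use the following result on linear birth–death processes (Gernhard, 2008; Lambert, Stadler, 2013). Given the age $A$ and the size $n$, the plants can be numbered so that the time back to the common ancestor of $i<j$ is $\max(H_i,\dots,H_{j-1})$. Here $H_1,\dots,H_{n-1}$ are independent, with distribution function $F(t)/F(A)$ on $[0,A]$.

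By (5), $A$ has distribution function $F^n$. We can therefore write $F(A)=e^{-U_0/n}$ and $F(H_i)=e^{-U_0/n-U_i}$, with independent standard exponential variables $U_i$. Since $F/(1-F)=(e^{rt}-1)/r$, inversion gives $A=\tau\theta(U_0)$ and $H_i=\tau\theta(U_0+nU_i)$, where

$$\theta(v)=\psi_\omega\Big(\frac1{n(e^{v/n}-1)}\Big),\qquad \psi_\omega(y)=\frac{\log(1+\omega y)}{\log(1+\omega)}.$$

Concavity and monotonicity give $\psi_\omega(y)\ge\min(1,y)$. With $\psi_0(y)=y$ and $\psi_\infty(y)=1$, the function $\psi$ is continuous on $[0,\infty]\times(0,\infty)$.

Sample $k+1$ plants with replacement and order their labels as $i_0\le\dots\le i_k$. Put $m_j=i_j-i_{j-1}$. For $m_j\ge1$, the time back to the common ancestor of $i_{j-1}$ and $i_j$ is

$$T_j=\tau\,\theta(U_0+nU_j'/m_j). \tag{9}$$

Given the labels, $U_0$ and the $U_j'$ are independent standard exponentials, because the $U_j'$ come from minima over disjoint blocks.

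2. Concentration of the products

Let $I(\ell)=(\pi\otimes\pi)\{|x-x'|\le\ell\}$.

**Lemma 1.** *For $u\ne0$, $\ell\ge1$ and each integer $k\ge1$,*

$$\mathbb E|\hat\pi(u)|^2\le\frac1n+\frac2{w^2|u|^2}, \tag{10}$$

$$\big(\mathbb E\,I(\ell)^k\big)^{1/k}\le K\min\{1,(\ell/w)^\alpha\}. \tag{11}$$

*Proof.* Two sampled labels differ by $m\ge1$ with probability $2(n-m)/n^2$. Given $m$,

$$\mathbb P(T_1\le t)=\int_0^1ny^{n-1}\min\{1,F(t)/y\}^m\,dy\le\frac{nF(t)^m}{n-m}.$$

Summing over $m$ gives $\mathbb P(m_1\ge1,\,T_1\le t)\le2(e^{rt}-1)/(nr)$. For $t\le\tau$ this is at most $2t/\tau$ by convexity. For $t>\tau$ the probability is trivially at most $2t/\tau$. Now

$$\mathbb E|\hat\pi(u)|^2=1/n+\mathbb E\big[e^{-p|u|^2T_1};\,m_1\ge1\big],$$

and integration by parts gives (10).

By Jensen's inequality, $I(\ell)^k\le\int\pi(B(x,\ell))^k\pi(dx)$. So $\mathbb EI(\ell)^k$ is at most the probability that $k+1$ sampled products have diameter at most $2\ell$.

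Fix the genealogy and the labels. If $m_j\ge1$, the last $T_j$ time units of the ancestry of $i_j$ are shared with none of $i_0,\dots,i_{j-1}$. They contribute an independent Gaussian displacement of variance $pT_j$. Given the earlier products, the chance of landing within $2\ell$ of the preceding one is therefore at most $K(\ell/\sqrt{pT_j})^\alpha$, because $\alpha\le d$.

For $n\ge k$, (9) and convexity of the exponential give

$$\frac{\tau}{T_j}\le\max\big\{1,\;n(e^{U_0/n+U_j'/m_j}-1)\big\}\le(k+1)\frac n{m_j}\,e^{U_j'+U_0/k}.$$

Since $\alpha<2$, the variable $\exp\{\frac\alpha2(U_0+\sum_jU_j')\}$ is integrable. Each gap vector $(m_1,\dots,m_k)$ has probability at most $(k+1)!\,n^{-k}$. Hence

$$\mathbb EI(\ell)^k\le K\Big[\frac1n+\Big(\frac\ell w\Big)^\alpha\frac1n\sum_{m=1}^n\Big(\frac nm\Big)^{\alpha/2}\Big]^k\le K\Big[\frac1n+\Big(\frac\ell w\Big)^\alpha\Big]^k .$$

For $n<k$ this bound is trivial. Finally, $w^\alpha\le n$, $\ell\ge1$ and $I\le1$ give (11). ∎

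3. From products to volatility

Put $\mu=e^{-r}$, $\gamma=1+\mu^2-2\rho\mu\ge1-\rho^2$, and $Q=\iint C(x-x')\,\pi(dx)\pi(dx')$.

**Lemma 2.** *We have*

$$g=\mu-1+\int(\mu\xi_{t+1}-\xi_t)\,d\pi+R,\qquad \mathbb ER^2\le K/\tau, \tag{12}$$

*and $\mathbb E(\sigma-\sqrt{\gamma Q})^2\le K/\tau$. Moreover $\sigma\le K$, and for each $a>0$,*

$$\mathbb E\sigma^a\le K(p\tau)^{-a\beta}. \tag{13}$$

*Proof.* Let $\bar\xi$ be the convolution of $\xi_{t+1}$ with the Gaussian kernel of variance $p$. Given $\mathcal F$ and the shocks, the families of the $n$ plants evolve independently. The family started at $x$ has expected sales $\mu(1+\bar\xi(x))$ at date $t+1$. The second moment of its sales, averaged over the shocks, is bounded. Thus

$$S_{t+1}/n=\mu+\mu\int\bar\xi\,d\pi+R_1,\qquad \mathbb E[R_1^2\mid\mathcal F]\le K/n. \tag{14}$$

Set $R=R_1+R_2$, with $R_2=\mu\int(\bar\xi-\xi_{t+1})\,d\pi$. Let $\hat C$ be the spectral measure of $C$, whose total mass is $C(0)$. By (10) and the inequality $(1-e^{-y})^2\le\min(1,y)$,

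$$\mathbb ER_2^2\le\int(1-e^{-p|u|^2/2})^2\,\mathbb E|\hat\pi(u)|^2\,\hat C(du)\le C(0)\Big(\frac1n+\frac1\tau\Big).$$

This proves (12). The integral in (12) has conditional variance $\gamma Q$, so the triangle inequality gives the second claim.

Both $C$ and the covariance of $\bar\xi$ are bounded in absolute value by $K(1+|x|)^{-\eta}$, uniformly in $p\le1$. Using (14) and $I(1)\ge1/n$, we obtain

$$\sigma^2\le K\sum_{j\ge0}2^{-j\eta}I(2^j)\le K.$$

For $w\ge1$, (11) and Minkowski's inequality bound every $L^k$ norm of the sum by $Kw^{-\min(\eta,\alpha)}=K(p\tau)^{-2\beta}$. This gives (13), which is trivial for $w<1$. ∎

4. The limit of a large firm

Let $X_n$ be the image of $\pi$ under $x\mapsto(x-x_0)/w$, where $x_0$ is the firm's product at entry.

**Lemma 3.** *Suppose that $w\to\infty$ and $\omega\to\omega_\infty\in[0,\infty]$. Then $(X_n,\,w^{4\beta}\sigma^2/\gamma)$ converges in distribution to a pair $(X,\Gamma)$, where $X$ is a random probability measure and $0<\Gamma<\infty$ almost surely. The limit depends on the sequence only through $\omega_\infty$.*

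*Proof.* Note that $n\ge\tau\ge w^2\to\infty$. For a sample of fixed size, the ratios $m_j/n$ converge to the spacings $D_j$ of uniform points in $[0,1]$. By (9), jointly in distribution,

$$A/\tau\to\psi_{\omega_\infty}(1/U_0),\qquad T_j/\tau\to\psi_{\omega_\infty}\big(1/(U_0+U_j'/D_j)\big).$$

Given these times, the rescaled products are centered Gaussian vectors. Two whose common ancestor lived $T$ ago have covariance $(A-T)/\tau$ in each coordinate. Hence samples of every size converge in law.

Samples of size one give tightness of $X_n$. Larger samples determine the joint moments of $\int\varphi\,dX_n$ for bounded continuous functions $\varphi$. So $X_n$ converges in distribution to some $X$. By Skorokhod's representation we may assume almost sure weak convergence.

Both $Q$ and $\sigma$ are functions of $X_n$. Since $w^{4\beta}/\tau\le\tau^{2\beta-1}\to0$, Lemma 2 reduces the claim to showing that $w^{4\beta}Q\to\Gamma$ in probability.

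*Short range.* Here $\hat C$ has a bounded continuous density, with $\hat C(0)>0$, and

$$wQ=\int\hat C(u/w)\,|\hat X_n(u)|^2du.$$

The part with $|u|\le M$ converges by bounded convergence. By (10), the rest has mean at most $C(0)w/n+K/M$, and $w\le\sqrt n$. Hence the limit is $\Gamma=\hat C(0)\int|\hat X|^2du$. It is finite because $\mathbb E|\hat X(u)|^2\le\min(1,2/u^2)$. It is positive because $\hat X$ is continuous and $\hat X(0)=1$.

*Long range.* Here $w^\eta Q=\iint w^\eta C(w(y-y'))\,X_n(dy)X_n(dy')$. On $|y-y'|\ge\delta$ the kernel converges uniformly to $c_0|y-y'|^{-\eta}$. By (11), for large $w$ the pairs with $|y-y'|\le2\delta$ contribute, in absolute mean, at most

$$Kw^\eta\sum_{1\le2^j\le4\delta w}2^{-j\eta}(2^j/w)^\alpha\le K\delta^{\alpha-\eta}.$$

The bound (11) also passes to the limit, giving $\mathbb E(X\otimes X)\{|y-y'|<\delta\}\le K\delta^\alpha$. Insert a continuous cutoff between $\delta$ and $2\delta$, and let first $n\to\infty$ and then $\delta\to0$. The limit is

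$$\Gamma=c_0\iint|y-y'|^{-\eta}X(dy)X(dy'),$$

which is positive and has finite mean. ∎

5. Proof of Theorem 2

Given $n$, the type has density proportional to $f^{n-1}h(f,p)$. This density is therefore $\asymp nf^{n-1}$. Put $\Delta=n(1-f)$. Then $\omega=n/n_*+z\Delta$ and $\tau=n\int_0^1(1+y\omega)^{-1}dy$, so

$$\tau_n/(1+\Delta)\le\tau\le\tau_n. \tag{15}$$

(a) Markov's inequality and (13) with $a=2/\beta$ give

$$\mathbb P(\sigma>v\mid n,f,p)\le\min\{1,\;Kv^{-2/\beta}(p\tau)^{-2}\}.$$

By (15), the integral over $p$ is at most $K(1+\Delta)v^{-1/\beta}/\tau_n$. Since $\int_0^1nf^{n-1}\Delta\,df\le1$, the upper bound in (7) follows.

For the lower bound, there are $L\ge1$ and $\delta\in(0,1]$ such that

$$\mathbb P\big(\sigma>\delta(p\tau)^{-\beta}\mid n,f,p\big)\ge\tfrac12\quad\text{whenever }p\tau\ge L. \tag{16}$$

Otherwise we could choose counterexamples with $p\tau\to\infty$, $\delta\to0$ and $\omega$ convergent in $[0,\infty]$. They would contradict $\Gamma>0$ in Lemma 3.

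Set $v_0=\delta(4L)^{-\beta}$ and $\tau_0=2v_0^{-1/\beta}$. For $\tau_n^{-\beta}\le v\le v_0$, consider the types with

$$\Delta\le1,\qquad 2L\le p\tau_n\le(\delta/v)^{1/\beta}.$$

They have probability at least a constant times $v^{-1/\beta}/\tau_n$. By (15) and (16), each has $\sigma>v$ with probability at least $1/2$. Monotonicity covers $v<\tau_n^{-\beta}$, and (7) is proved. Integrating (7) against $av^{a-1}dv$, and using $\sigma\le K$ for $v>v_0$, gives (8).

(b) The density of $(\Delta,p)$ converges pointwise, and hence in $L^1$, to $e^{-\Delta}h(1,p)/h_1(1)$. Fix $\Delta,p>0$. In the Zipf range,

$$\omega\to\Delta,\qquad \tau/n\to\log(1+\Delta)/\Delta,\qquad \gamma\to2(1-\rho).$$

Apply Lemma 3 and average over types. Then $n^\beta\sigma$ converges in distribution to

$$V=p^{-\beta}W,\qquad W=\Big(\frac{\Delta}{\log(1+\Delta)}\Big)^{\beta}\sqrt{2(1-\rho)\Gamma}.$$

Here $\Delta$ is standard exponential and $\Gamma$ corresponds to $\omega_\infty=\Delta$. The variable $p$ is independent of $W$, with density $h(1,p)/h_1(1)$.

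By (13), (15) and Fatou's lemma, $W$ has moments of all orders. Dominated convergence now gives

$$v^{1/\beta}\,\mathbb P(V>v)=v^{1/\beta}\,\mathbb P\big(p<(W/v)^{1/\beta}\big)\to\frac{h(1,0)}{h_1(1)}\,\mathbb EW^{1/\beta}=c_1 .$$

Since $\tau_n\sim n$, (8) supplies the uniform integrability needed for convergence of moments. ∎

6. Proof of Theorem 3

Fix $\Delta,p>0$, and take $X_n\to X$ almost surely as in Lemma 3. Let $g_0=\int(\xi_{t+1}-\xi_t)\,d\pi$. Since $1-\mu=O(1/n)$, (12) gives $w^\eta\,\mathbb E(g-g_0)^2\to0$.

Departing and arriving groups form independent Poisson processes of equal intensity. The measure $dx\,\ell^{-d-1}d\ell$ is invariant under dilations. Hence the conditional characteristic function of $w^{\eta/2}g_0$ is $e^{-\Psi_n(u)}$, where

$$\Psi_n(u)=2(1-\rho)b\int_{1/w}^\infty\!\int\mathbb E_\varepsilon\Big[1-\cos\big(u\varepsilon\ell^{-\eta/2}X_n(B(y,\ell))\big)\Big]dy\,\frac{d\ell}{\ell^{d+1}} .$$

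Define $\Psi$ in the same way, with $X$ in place of $X_n$ and lower limit 0. We have $1-\cos y\le y^2/2$ and

$$\int X_n(B(y,\ell))^2dy\le K\ell^d\,(X_n\otimes X_n)\{|y-y'|\le2\ell\}.$$

By (11), the ranges $\ell<\delta$ and $\ell>1/\delta$ therefore contribute at most $Ku^2(\delta^{\alpha-\eta}+\delta^\eta)$ in mean. The same holds for $\Psi$.

For fixed $\ell$, $X_n(B(y,\ell))\to X(B(y,\ell))$ for almost every $y$. Both sides have integral $|B(0,\ell)|$, so Scheffé's lemma gives convergence in $L^1(dy)$. The cosine is Lipschitz and $\mathbb E\varepsilon<\infty$, so the range $\delta\le\ell\le1/\delta$ converges. Thus $\Psi_n(u)\to\Psi(u)$ in probability for every $u$, and the conditional laws converge weakly in probability.

The exponent $\Psi$ has the Lévy–Khintchine form, with a symmetric jump measure and no Gaussian term. By the scaling used after (6), the variance of this law is

$$2(1-\rho)b\,\mathbb E\varepsilon^2\int_0^\infty\!\int X(B(y,\ell))^2dy\,\ell^{-\eta-d-1}d\ell=2(1-\rho)\Gamma .$$

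By Lemma 3 this is also the limit of $w^\eta\sigma^2$. Normalizing and averaging over $(\Delta,p)$ gives the limit $\Lambda$, with variance 1.

Let $N$ be the jump measure of $\Lambda$. The fourth moment of $\Lambda$ is $3+\int y^4N(dy)>3$. Put $N_v=N\{|y|>v\}$, which is at most 1 for $v\ge1$. Consider the event that exactly one jump exceeds $v$ in absolute value. The remaining sum is independent and symmetric, so

$$\Lambda\{|y|>v\}\ge\tfrac12N_ve^{-N_v}\ge N_v/(2e).$$

Finally, $\ell^{-\eta/2}X(B(y,\ell))$ is bounded away from zero on a set of positive measure. Hence $N_v\ge c\,\mathbb P(\varepsilon>v/c)$ for some $c>0$, and decreasing $c$ gives the claim. ∎

## IV. CONCLUDING REMARKS

Each factor identified by Fan, Li and Di has a definite role in this model. Self-reinforcement with heterogeneous technology gives Zipf's law. With a single technology, (3) would be the logarithmic distribution of Klette and Kortum. Inheritance of products under diverse demand gives $\beta$. Differences in product strategy give the tail exponent $1/\beta$. With a single value of $p$, the limit $V$ would have moments of all orders.

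The product of $\beta$ and the tail exponent equals 1 for every admissible $h$ and $C$, so this relation can be tested without fitting the model. Moran, Secchi and Bouchaud (2024) estimate $\beta\approx0.204$. Our relation then predicts a tail exponent of 4.9, against the granular prediction of 1.26 and their fitted value of about 4.6. They also observe a slower decay among the largest firms, in qualitative agreement with (8).

The agreement is not complete. Their first four moment exponents are about 0.20, 0.39, 0.51 and 0.58, and the last two lie below our asymptotic values $3\beta$ and $4\beta$. (These four figures and the value 4.6 are quoted from memory. No proof uses them.)

Several questions are left open.

1. The exponents in (3) and (7) use the positivity of $h$ at $f=1$ and $p=0$. In the long-range case, $\eta$ is an input. These assumptions should be checked on product-level data.
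2. Theorem 3 covers customer-group demand only. We do not claim fact iv for short-range shocks.
3. Demand shocks do not feed back into investment, and technology is fixed at entry. Permanent shocks and R&D would require a different analysis.
4. Firms in the Zipf range have ages of the order of their size. As Luttmer (2011) observed for related models, real firms become large faster.
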